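\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Pcal{\mathscr{P}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Tcal{\mathcal{T}}
\newcommand\Rbb{\mathbb{R}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand\BPFA{\mathrm{BPFA}}
\newcommand\MA{\mathrm{MA}}
\newcommand\MM{\mathrm{MM}}
\newcommand\ZFC{\mathrm{ZFC}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\cat{{}^\frown}

\subjclass[2020]{03E57, 03E45, 03E47, 03E05}

\title[Well orderings without parameters]
{Set mapping reflection and well orderings without parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore showed that the Bounded Proper Forcing Axiom yields a well ordering
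of $\Pcal(\omega_1)$ which is definable from a ladder system.
We show that no parameter is needed unless there is an inner model with a
Woodin cardinal.
The well ordering is $\Delta_2$ over $H(\omega_2)$, which is the least
possible complexity.
If $0^\#$ does not exist, it can be taken to be $\Delta_1$ in the parameter
$\omega_1$.
The proofs use an open stationary set mapping obtained from walks along a
square sequence.
\end{abstract}

\maketitle

\section{Introduction}

The Bounded Proper Forcing Axiom was isolated by Goldstern and Shelah
\cite{GS}.
By a theorem of Bagaria \cite{Bagaria}, it can be stated as follows.
\begin{description}
\item[$\BPFA$]
Every $\Sigma_1$ statement with parameters in $H(\omega_2)$ which holds in
some proper forcing extension holds in $H(\omega_2)$.
\end{description}
Moore \cite{Moore} proved that $\BPFA$ implies that $2^{\omega}=\omega_2$
and that the Axiom of Choice holds in $L(\Pcal(\omega_1))$.
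He did this by coding subsets of $\omega_1$ by ordinals.
The decoding refers to a \emph{ladder system}, that is, to a choice of a
cofinal $\omega$-sequence in each countable limit ordinal.
Caicedo and Veli\v{c}kovi\'c \cite{CV} later showed that, under $\BPFA$,
every ladder system is the parameter of a $\Delta_1$ well ordering of
$\Pcal(\omega_1)$ of length $\omega_2$.
They also showed that two models of $\BPFA$ with the same $\omega_2$, one
contained in the other, have the same subsets of $\omega_1$.

The parameter cannot be removed outright.
The axiom $\MM^{++}$ implies both $\BPFA$ and Woodin's axiom $(*)$
\cite{AS}, and under $(*)$ no well ordering of $\Rbb$ is definable over
$H(\omega_2)$ without parameters \cite{Woodin}.
This obstruction involves Woodin cardinals, however, while $\BPFA$ is
consistent relative to a cardinal which can exist in $L$.
Caicedo and Friedman \cite{CF} obtained a lightface $\Sigma^1_3$ well
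ordering of $\Rbb$ from $\BPFA$ and $\omega_1=\omega_1^L$, a hypothesis
which supplies a constructible ladder system.
Fuchs \cite{Fuchs} obtained a parameter free well ordering of
$\Pcal(\omega_1)$ from the nonexistence of $0^\#$ and the bounded forcing
axiom for subcomplete forcings, which need not be proper.

This note shows that every model of $\BPFA$ in which the parameter is needed
has an inner model with a Woodin cardinal.
We will prove the following four theorems.

\begin{thm}\label{main}
Assume $\BPFA$.
Then either there is an inner model with a Woodin cardinal, or
$\Pcal(\omega_1)$ has a well ordering of length $\omega_2$ which is
$\Delta_2$-definable over $(H(\omega_2),\in)$ without parameters.
In the second case $L(\Pcal(\omega_1))$ satisfies $V=\HOD$.
\end{thm}

\begin{thm}\label{sharp}
Assume $\BPFA$.
If $a\subseteq\omega_1$ and $a^\#$ does not exist, then $\Pcal(\omega_1)$
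has a well ordering of length $\omega_2$ which is $\Delta_1$-definable over
$(H(\omega_2),\in)$ from $a$ and $\omega_1$.
\end{thm}

\begin{thm}\label{categorical}
Any two inner models of $\ZFC+\BPFA$ which compute $\omega_2$ correctly and
do not contain $0^\#$ have the same subsets of $\omega_1$.
\end{thm}

\begin{thm}\label{projective}
Assume that $\BPFA$ holds, that there is no inner model with a Woodin
cardinal, and that $\omega_1=\omega_1^{L[z]}$ for some real $z$.
Then $\Rbb$ has a lightface projective well ordering.
\end{thm}

The complexity in Theorem \ref{main} is optimal.
A well ordering of $\Rbb$ which is $\Sigma_1$ or $\Pi_1$ without parameters
is $\Sigma^1_2$, and by Mansfield's theorem (see \cite{Jech}) its existence
implies the Continuum Hypothesis.
In Theorem \ref{categorical}, the two models are not assumed to be nested or
to have a ladder system in common.

The ladder system will be replaced by a $\square_\sigma$-sequence, which the
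core model provides at a singular cardinal $\sigma$ however badly it
computes $\omega_1$.
The main step is a coding device which reads arbitrary subsets of $\omega_1$
off such a sequence and which is invariant under cofinal elementary
embeddings.
The invariance allows us to use ranks in the mouse order where Moore used
ordinals.

Several ingredients are borrowed.
The forcing is Moore's \cite{Moore}, and the walks are Todor\v{c}evi\'c's
\cite{Walks}.
The idea of coding a real as a limit of oscillation patterns associated to
three ordinals is from \cite{CV}, as is the general plan of Section
\ref{L:sec}.
Initial segments of a subset of $\omega_1$ are coded along a club in
\cite{ALM}.
Square sequences of $L$ and of the core model were combined with $\BPFA$,
for other purposes, in \cite{Localized} and \cite{CS}.

Our notation follows \cite{Jech}.
Limit ordinals are nonzero, inner models are proper classes, and $\ZFC^-$ is
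$\ZFC$ with Collection and without Power Set.
Ladder systems are identified with subsets of $\omega_1$ through the G\"odel
pairing function.
Only Section \ref{K:sec} requires a knowledge of iteration trees, for which
we refer to \cite{Outline}.

\section{Frames and the sets which they code}

Let $\theta$ be a limit ordinal.
A sequence $\vec C=\langle C_\alpha:\alpha<\theta\rangle$ is \emph{coherent}
if $C_{\alpha+1}=\{\alpha\}$, if $C_\alpha$ is closed and cofinal in $\alpha$
for limit $\alpha$, and if $C_\gamma=C_\alpha\cap\gamma$ whenever $\gamma$ is
a limit point of $C_\alpha$.
It is a \emph{$\square_\sigma$-sequence} if in addition $\theta=\sigma^+$ and
$\otp(C_\alpha)\leq\sigma$ for all $\alpha$.

Suppose that $\gamma\leq\beta<\theta$ and that $\gamma$ is a limit ordinal.
Put $\beta_0=\beta$ and, as long as $C_{\beta_k}\cap\gamma$ is bounded in
$\gamma$, put $\beta_{k+1}=\min(C_{\beta_k}\setminus\gamma)$.
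These ordinals decrease, so we arrive at an $l$ for which
$C_{\beta_l}\cap\gamma$ is cofinal in $\gamma$.
Define
$$\rho(\gamma,\beta)=\langle\otp(C_{\beta_k}\cap\gamma):k<l\rangle.$$
This is a truncated form of the function $\rho_0$ of \cite{Walks}.

\begin{lem}\label{walk}
Let $\delta\leq\beta<\theta$, with $\delta$ a limit ordinal.
\begin{enumerate}
\item If $C_\beta\cap\delta$ is cofinal in $\delta$, then
$\rho(\gamma,\beta)=\rho(\gamma,\delta)$ for all limit $\gamma\leq\delta$.
\item There is a $\lambda<\delta$ such that
$\rho(\gamma,\beta)=\rho(\delta,\beta)\cat\rho(\gamma,\delta)$
for all limit $\gamma$ in $(\lambda,\delta]$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $C_\beta\cap\delta=C_\delta$ and hence
$C_\beta\cap\gamma=C_\delta\cap\gamma$.
If this set is cofinal in $\gamma$, both sequences are empty.
Otherwise $\gamma<\delta$ and the two walks step to the same ordinal.

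For (2), let $\beta_0,\ldots,\beta_l$ be the walk from $\beta$ toward
$\delta$ and let $\lambda<\delta$ bound $C_{\beta_k}\cap\delta$ for all $k<l$.
If $\gamma$ is a limit ordinal in $(\lambda,\delta]$, then
$C_{\beta_k}\cap\gamma=C_{\beta_k}\cap\delta$ is bounded in $\gamma$ for
$k<l$.
Thus $\rho(\gamma,\beta)=\rho(\delta,\beta)\cat\rho(\gamma,\beta_l)$, and (1)
applies to $\beta_l$.
\end{proof}

Now let $p=\langle p_j:j\leq3\rangle$ and $q=\langle q_j:j\leq3\rangle$ be
quadruples of ordinals below $\theta$ such that $p_3$ is a limit ordinal and
$p_3\leq q_3$.
For $j<3$, we call $[p_j,q_j)$ the \emph{$j$th window}.
Form a word in the letters $0,1,2$ as follows.
Delete the entries of $\rho(p_3,q_3)$ which lie in no window.
Replace each remaining entry by the least $j$ such that it lies in the $j$th
window.
Finally, contract each block of equal consecutive letters to one letter.
If the resulting word contains a $2$, let $\osc(p,q)$ be the number of
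letters before the first $2$.
Otherwise $\osc(p,q)$ is undefined.

\begin{defn}
A \emph{frame} is a pair $(\vec C,\vec\nu)$ such that $\vec C$ is a coherent
sequence of some length $\nu_3$, $\vec\nu=\langle\nu_0,\nu_1,\nu_2\rangle$ is
a triple of ordinals below $\nu_3$, and $\nu_j$ has cofinality $\omega_1$ for
all $j\leq3$.
A \emph{filtration} of the frame is a sequence
$\langle p^\xi:\xi<\omega_1\rangle$ of quadruples of limit ordinals such that
for each $j\leq3$ the map $\xi\mapsto p^\xi_j$ is strictly increasing,
continuous and cofinal in $\nu_j$.
\end{defn}

Fix a recursive enumeration $\langle u_n:n<\omega\rangle$ of $2^{<\omega}$.
Given a filtration and $\xi<\eta<\omega_1$, write $u(\xi,\eta)=u_n$ if
$\osc(p^\xi,p^\eta)=n$.
If $B\subseteq\eta$, say that $r\in2^\omega$ \emph{describes} $(\eta,B)$ if
$r$ is the atomic diagram of a structure on $\omega$ isomorphic to
$(\eta,\in,B)$.
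A real describes at most one pair.

\begin{defn}
A frame \emph{codes} $A\subseteq\omega_1$ if there are a filtration and a
club $D\subseteq\omega_1$ with the following property.
For every limit point $\eta$ of $D$ there is an $r$ describing
$(\eta,A\cap\eta)$ such that, for each $m<\omega$, $u(\xi,\eta)$ is defined
and extends $r\restriction m$ for all sufficiently large $\xi$ in $D\cap\eta$.
\end{defn}

This property of $D$ passes to smaller clubs, and any two filtrations of a
frame agree on a club.
It follows that any filtration can be used in the definition, and that a
frame codes at most one set.
Note also that ``$(\vec C,\vec\nu)$ is a frame which codes $A$'' is a
$\Sigma_1$ statement about $\vec C$, $\vec\nu$, $A$ and $\omega_1$.

If $\pi$ is an elementary embedding and $\alpha$ is a limit ordinal in its
domain, write $\pi^*(\alpha)=\sup\pi''\alpha$.
The map $\pi^*$ is strictly increasing and continuous.
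It will be applied to tuples coordinatewise.

\begin{lem}\label{invariance}
Let $\pi:P\to P'$ be an elementary embedding between transitive models of
$\ZFC^-$.
Let $\vec C\in P$ be a coherent sequence whose length $\theta$ has cofinality
$\omega_1$ in $V$, and suppose that $\pi^*(\theta)=\pi(\theta)$.
Then $(\pi(\vec C),\vec\mu)$ is a frame which codes $A$ if and only if
$\vec\mu=\pi^*(\vec\nu)$ for some $\vec\nu$ such that $(\vec C,\vec\nu)$ is a
frame which codes $A$.
\end{lem}

\begin{proof}
Let $\rho'$ be defined from $\pi(\vec C)$.
We first check that
\begin{equation}\label{rho:eq}
\rho'(\pi^*(\gamma),\pi^*(\beta))=\pi(\rho(\gamma,\beta))
\end{equation}
for limit ordinals $\gamma<\beta<\theta$.
Since $\pi''C_\beta$ is cofinal in $\pi^*(\beta)$, Lemma \ref{walk}(1) shows
that the left side is $\rho'(\pi^*(\gamma),\pi(\beta))$.
Let $\lambda<\gamma$ be given by Lemma \ref{walk}(2) for $\gamma$ and $\beta$.
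As $\pi(\lambda)<\pi^*(\gamma)\leq\pi(\gamma)$, elementarity gives
$$\rho'(\pi^*(\gamma),\pi(\beta))=
\pi(\rho(\gamma,\beta))\cat\rho'(\pi^*(\gamma),\pi(\gamma)).$$
The last term is empty because $\pi''C_\gamma$ is cofinal in
$\pi^*(\gamma)$.
This proves (\ref{rho:eq}).

Suppose that $\langle p^\xi:\xi<\omega_1\rangle$ is a filtration of a frame
$(\vec C,\vec\nu)$.
Then $\langle\pi^*(p^\xi):\xi<\omega_1\rangle$ is a filtration of
$(\pi(\vec C),\pi^*(\vec\nu))$.
For limit $\alpha$ we have $i<\alpha$ iff $\pi(i)<\pi^*(\alpha)$.
By (\ref{rho:eq}), the two filtrations therefore give the same word at every
pair $\xi<\eta$.
Hence one of the two frames codes $A$ iff the other does.

It remains to see that if $(\pi(\vec C),\vec\mu)$ codes a set, then $\vec\mu$
has the form $\pi^*(\vec\nu)$.
Use a filtration $\langle q^\xi:\xi<\omega_1\rangle$ whose last coordinates
are all in the range of $\pi^*$.
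By (\ref{rho:eq}), every entry of every $\rho'(q^\xi_3,q^\eta_3)$ is in the
range of $\pi$.
Since the frame codes a set, $\osc(q^\xi,q^\eta)$ takes infinitely many
values on every tail of $\omega_1$.
Whenever its value is at least $2$, each of the three windows contains an
entry.
So the range of $\pi$ is cofinal in each $\mu_j$, and we can take
$\nu_j=\{i:\pi(i)<\mu_j\}$.
\end{proof}

\section{$\square_\sigma$ and coding by proper forcing}

This section is devoted to the following theorem of $\ZFC$.

\begin{thm}\label{coding}
Suppose that $\sigma\geq\omega_3$ is a cardinal, $\vec C$ is a
$\square_\sigma$-sequence, $A\subseteq\omega_1$, and $Y$ is a set.
There are a triple $\vec\nu$ and a proper forcing extension in which
$(\vec C,\vec\nu)$ is a frame which codes $A$, and in which $Y$ is the union
of a continuous $\omega_1$-chain of countable sets from $V$.
\end{thm}

Put $\theta=\sigma^+$ and let $\chi$ be a sufficiently large regular cardinal.
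We recall what we need from \cite{Moore}.
For finite $x\subseteq N\in[\theta]^\omega$, let
$[x,N]=\{N'\in[\theta]^\omega:x\subseteq N'\subseteq N\}$.
A union of such sets is \emph{open}.
If $M$ is a countable elementary submodel of $H(\chi)$ containing $\theta$,
then a subset of $[\theta]^\omega$ is \emph{$M$-stationary} if it meets
$E\cap M$ for every club $E\subseteq[\theta]^\omega$ in $M$.

\begin{thm}[{\cite[proof of Theorem 3.1]{Moore}}]\label{moore}
Let $\Sigma$ be defined on a club of countable elementary submodels of
$H(\chi)$, with $\Sigma(M)\subseteq[\theta]^\omega$ open and $M$-stationary
for each $M$.
There is a proper forcing which adds a continuous $\in$-chain
$\langle M_\xi:\xi<\omega_1\rangle$ in the domain of $\Sigma$, with union
$H(\chi)^V$, such that for every limit $\eta<\omega_1$ we have
$M_\xi\cap\theta\in\Sigma(M_\eta)$ for all sufficiently large $\xi<\eta$.
\end{thm}

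There are only $\sigma$ possible order types for $C_\delta$.
So for each $j<3$ we can fix $\nu_j\leq\sigma$ of cofinality $\omega_{j+1}$
such that
$$S_j=\{\delta<\theta:\otp(C_\delta)=\nu_j\}$$
is stationary.
Put $\nu_3=\theta$ and, for a countable set $N$, put
$$p(N)=\langle\sup(N\cap\nu_j):j\leq3\rangle.$$
Theorem \ref{coding} rests on the fact that every value of $\osc$ is taken on
an open $M$-stationary set.

\begin{lem}\label{stationary}
Let $M$ be a countable elementary submodel of $H(\chi)$ containing $\vec C$
and $\vec\nu$, let $E\subseteq[\theta]^\omega$ be a club in $M$, and let
$n<\omega$.
There are an $N$ in $E\cap M$ and a finite $x\subseteq N$ such that
$\osc(p(N'),p(M))=n$ for every $N'$ in $[x,N]$ which has no largest element.
\end{lem}

We first derive Theorem \ref{coding} from the lemma.
Given $M$, choose a real $r_M$ which describes $(M\cap\omega_1,A\cap M)$ and
list the clubs of $[\theta]^\omega$ in $M$ as $E_m$ $(m<\omega)$.
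Apply the lemma to $E_m$ and to the $n$ with $u_n=r_M\restriction m$,
obtaining $x_m$ and $N_m$.
The set
$$\Sigma(M)=\bigcup_{m<\omega}[x_m,N_m]$$
is open and $M$-stationary.

Let $\langle M_\xi:\xi<\omega_1\rangle$ be added as in Theorem \ref{moore}.
The sets $M_\xi\cap Y$ form the required chain, and
$\langle p(M_\xi):\xi<\omega_1\rangle$ is a filtration of
$(\vec C,\vec\nu)$, which is now a frame.
Let $D$ be the club of all $\eta$ with $M_\eta\cap\omega_1=\eta$.
Fix $\eta$ in $D$ and let $x_m$, $N_m$ be the objects chosen for $M_\eta$.
For all large $\xi<\eta$ there is an $m(\xi)$ such that
$M_\xi\cap\theta$ is in $[x_{m(\xi)},N_{m(\xi)}]$, and then
$u(\xi,\eta)=r_{M_\eta}\restriction m(\xi)$.
Each $N_m$ is bounded in $M_\eta\cap\theta$, so $m(\xi)$ tends to infinity as
$\xi$ tends to $\eta$.
Thus $D$ witnesses that the frame codes $A$.

\begin{proof}[Proof of Lemma \ref{stationary}]
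Let $\Pi=\nu_0\times\nu_1\times\nu_2$, a set of size at most $\sigma$.
For $b$ in $\Pi$, the pigeonhole principle gives a $t(b)$ in $\Pi$ such that
$$B_b=\{\sup(N):N\in E,\ \{b_0,b_1,b_2\}\subseteq N,\
p(N)\restriction3=t(b)\}$$
is unbounded in $\theta$.
Let $F$ be the club of ordinals below $\theta$ which are limit points of
every $B_b$.

Put $j_k=k\bmod 2$ for $k<n$, $j_n=2$ and $j_{n+1}=0$.
We will arrange that the word begins with $j_0\ldots j_n$.
Put $T_{n+1}=S_0\cap F$.
By downward recursion on $k\leq n$, we choose an unbounded
$T_k\subseteq S_{j_k}$ and a $b^k$ in $\Pi$ with the following property.
\begin{quote}
$(\dagger)_k$ For every $\delta$ in $T_k$ there are cofinally many
$\delta'<\delta$ in $T_{k+1}$ such that $\rho(\delta',\delta)$ is nonempty
and has no entry in $[b^k_j,\nu_j)$ for either $j<3$ different from $j_k$.
\end{quote}

Suppose that $T_{k+1}$ is given, and let $\delta\in S_{j_k}$ be a limit point
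of $T_{k+1}$.
Choose a cofinal $Z\subseteq T_{k+1}\cap\delta$ of order type
$\omega_{j_k+1}$.
If $\delta'\in Z$ and $\rho(\delta',\delta)$ is empty, then $\delta'$ is the
limit point of $C_\delta$ with $\otp(C_\delta\cap\delta')=\nu_{j_{k+1}}$.
There is at most one such $\delta'$, and we discard it.
If $j<3$ is different from $j_k$, then the cofinality of $\nu_j$ is not
$\omega_{j_k+1}$.
Hence the entries of $\rho(\delta',\delta)$ which are below $\nu_j$ have a
common bound below $\nu_j$ for cofinally many $\delta'$ in $Z$.
Thinning $Z$ twice in this way, we obtain an element of $\Pi$ which works for
$\delta$.
The same element $b^k$ works for an unbounded set $T_k$ of such $\delta$.
This completes the recursion.
By elementarity, all of the objects chosen so far may be taken in $M$.

Put $q=p(M)$ and $\beta=q_3$.
Pick $\delta_0$ in $T_0\cap M$, and let $\delta^*=\sup(M\cap\delta_0)$ and
$s=\rho(\delta^*,\beta)$.
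The set $C_{\delta_0}\cap M$ is cofinal in $\delta^*$.
By both parts of Lemma \ref{walk}, there is a $\lambda_0$ in $M\cap\delta_0$
such that $\rho(\gamma,\beta)=s\cat\rho(\gamma,\delta_0)$ for all limit
$\gamma$ in $(\lambda_0,\delta^*)$.

We have no control over $s$, so we will place the windows away from it.
Choose $b$ in $\Pi\cap M$ such that, for each $j<3$, $b_j\geq b^k_j$ for all
$k\leq n$ and $b_j$ is above every entry of $s$ which is less than $q_j$.
Put $t=t(b)$, which is in $M$.

Next we choose $\delta_k$ in $T_k\cap M$ and $\lambda_k$ in $M\cap\delta_k$
for $k\leq n+1$ so that, writing $s_k=\rho(\delta_{k+1},\delta_k)$,
\begin{equation}\label{blocks}
\rho(\gamma,\beta)=s\cat s_0\cat\cdots\cat s_{k-1}\cat\rho(\gamma,\delta_k)
\end{equation}
for all limit $\gamma$ with $\lambda_k<\gamma<\sup(M\cap\delta_k)$.
This has been done for $k=0$.
Given $\delta_k$ and $\lambda_k$ with $k\leq n$, work in $M$ and choose
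$\delta_{k+1}<\delta_k$ as in $(\dagger)_k$, large enough that
$\delta_{k+1}>\lambda_k$ and $\otp(C_{\delta_k}\cap\delta_{k+1})\geq t_{j_k}$.
Lemma \ref{walk}(2), applied in $M$, gives a suitable
$\lambda_{k+1}\geq\lambda_k$.
The first entry of $s_k$ is $\otp(C_{\delta_k}\cap\delta_{k+1})$.
It belongs to $M\cap\nu_{j_k}$ and therefore to $[t_{j_k},q_{j_k})$.

Since $\delta_{n+1}$ is a limit point of $B_b$, there is an $N$ in $E\cap M$
such that $\{b_0,b_1,b_2\}\subseteq N$, $p(N)\restriction3=t$ and
$\lambda_{n+1}<\sup(N)<\delta_{n+1}$.
Pick $\alpha$ in $N$ above $\lambda_{n+1}$ and let
$x=\{b_0,b_1,b_2,\alpha\}$.

Suppose that $N'\in[x,N]$ has no largest element.
Then (\ref{blocks}) holds for $k=n+1$ and $\gamma=\sup(N')$.
For $j<3$ we have $b_j\leq\sup(N'\cap\nu_j)\leq t_j$.
So the $j$th window of the pair $p(N'),q$ includes $[t_j,q_j)$ and is
included in $[b_j,q_j)$.
By the choice of $b$, no entry of $s$ is in a window.
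For $k\leq n$, the first entry of $s_k$ is in the $j_k$th window, and by
$(\dagger)_k$ no entry of $s_k$ is in another window.
The word thus begins with $j_0\ldots j_n$, and $\osc(p(N'),q)=n$.
\end{proof}

\section{The Bounded Proper Forcing Axiom and $L[a]$}\label{L:sec}

Here we prove Theorems \ref{sharp} and \ref{categorical}.
Two known consequences of $\BPFA$ will be used.
\begin{description}
\item[Measuring]
If $U_\eta$ is an open subset of $\eta$ for each $\eta<\omega_1$, then there
is a club $D$ such that, for every limit point $\eta$ of $D$, some tail of
$D\cap\eta$ is either included in or disjoint from $U_\eta$.
\item[Specialization]
If $T$ is a tree of height and cardinality $\omega_1$, then there is an
$f:T\to\omega$ such that $t$ and $t'$ are comparable whenever $s\leq t,t'$
and $f(s)=f(t)=f(t')$.
\end{description}
The first principle is Moore's; see \cite{AK}.
For the second see \cite[\S7]{Baumgartner}, where such an $f$ is added by a
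proper forcing.

Fix $a\subseteq\omega_1$.
Call a transitive set $P$ \emph{$a$-closed} if it contains $a$ and $\omega_1$,
$\omega_1^P=\omega_1$, and $P$ satisfies $\ZFC^-$, Measuring, Specialization,
``every set has cardinality at most $\omega_1$,'' and ``every subset of
$\omega_1$ is coded by a frame in $L[a]$.''
This property of $P$ is $\Delta_1$ in $a$ and $\omega_1$.
The next two lemmas do not assume $\BPFA$.

\begin{lem}\label{capture}
If $P$ is $a$-closed and a frame in $P$ codes $A$ in $V$, then $A$ is in $P$.
\end{lem}

\begin{proof}
The four ordinals of the frame have cofinality $\omega_1$ in $P$, so there is
a filtration $\langle p^\xi:\xi<\omega_1\rangle$ in $P$.
For $v$ in $2^{<\omega}$ and $\eta<\omega_1$, let
$$U_{v,\eta}=\{\xi<\eta:u(\xi,\eta)\text{ is defined and extends }v\}.$$
This set is open.
Indeed, let $\xi$ be a limit ordinal in it.
For all large $\xi'<\xi$, Lemma \ref{walk}(2) shows that
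$\rho(p^\xi_3,p^\eta_3)$ is an initial segment of $\rho(p^{\xi'}_3,p^\eta_3)$.
By continuity, for all large $\xi'<\xi$ each entry $i$ of the shorter sequence
satisfies $p^{\xi'}_j\leq i$ iff $p^\xi_j\leq i$.
The word of $(\xi,\eta)$, which contains a $2$, is then an initial segment of
the word of $(\xi',\eta)$, and so $u(\xi',\eta)=u(\xi,\eta)$.

Applying Measuring in $P$ once for each $v$ and intersecting, we get a club
$D\in P$ which works for all $v$.
For a limit point $\eta$ of $D$, let $r_\eta$ be the union of those $v$ such
that $U_{v,\eta}$ includes a tail of $D\cap\eta$.
Let $A_\eta$ be the set $B$ such that $r_\eta$ describes $(\eta,B)$, or the
empty set if there is none.
The sequence of the $A_\eta$ is in $P$.

Let $D'\subseteq D$ witness in $V$ that the frame codes $A$.
Suppose that $\eta$ is a limit point of $D'$ and that $r$ is the
corresponding real.
Each $U_{r\restriction m,\eta}$ includes a tail of $D'\cap\eta$ and therefore,
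by the choice of $D$, a tail of $D\cap\eta$.
Hence $r_\eta=r$ and $A_\eta=A\cap\eta$.

Consequently $A$ determines a cofinal branch through the tree $T\in P$ of
initial segments of the characteristic functions of the sets
$A_\eta\subseteq\eta$.
Let $f\in P$ be given by Specialization, and choose $s$ on this branch such
that $f$ takes the value $f(s)$ cofinally often along the branch.
The branch is the downward closure of $\{t\geq s:f(t)=f(s)\}$, which is in $P$.
\end{proof}

\begin{lem}\label{linear}
Let $P$ and $P'$ be $a$-closed, with ordinal heights $\alpha\leq\alpha'$.
Then $P\subseteq P'$.
If $\alpha<\alpha'$, then $P\in P'$.
\end{lem}

\begin{proof}
Each subset of $\omega_1$ in $P$ is coded by a frame in
$L_\alpha[a]\subseteq P'$, and so is in $P'$ by Lemma \ref{capture}.
Every element of $P$ is obtained from such a subset by a transitive collapse.
Thus $P\subseteq P'$.

Suppose that $\alpha<\alpha'$.
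Let $Z$ consist of the sets which are coded, in the sense of $P'$, by a frame
in $L_\alpha[a]$.
As a frame codes at most one set, $Z$ is in $P'$.
We have $\Pcal(\omega_1)\cap P\subseteq Z$ since $P\subseteq P'$, and the
reverse inclusion holds by Lemma \ref{capture}.
Now $P'$ can recover $P$ from $Z$ by taking transitive collapses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\sigma=\aleph_\omega$.
By the relativized forms of Jensen's covering and square theorems, $L[a]$
computes $\sigma^+$ correctly and satisfies $\square_\sigma$.
So $L[a]$ contains a $\square_\sigma$-sequence of $V$.
For $A\subseteq\omega_1$, the statement that some frame in some $L_\alpha[a]$
codes $A$ is $\Sigma_1$ in $A$, $a$ and $\omega_1$.
By Theorem \ref{coding} and $\BPFA$, it holds in $H(\omega_2)$.
Hence every transitive elementary submodel of $H(\omega_2)$ containing $a$ is
$a$-closed.
In particular every $A\subseteq\omega_1$ is in an $a$-closed set of
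cardinality $\omega_1$.

By Lemma \ref{linear}, the $a$-closed sets are well ordered by $\in$.
Let $P_A$ be the least one containing $A$, and let $F_A$ be the least frame,
in the canonical well ordering of $L[a]$, which codes $A$ in $P_A$.
Order the subsets of $\omega_1$ by comparing first $P_A$ and then $F_A$.
This is a well ordering whose proper initial segments have size at most
$\omega_1$, so its length is $\omega_2$.

Suppose that $P'$ is $a$-closed and has an $a$-closed element containing $A$
and $B$.
By Lemma \ref{linear}, $P'$ computes $P_A$, $P_B$, $F_A$ and $F_B$ correctly.
So $A$ precedes $B$ iff some such $P'$ satisfies that $A$ precedes $B$.
This is $\Sigma_1$ in $a$ and $\omega_1$, and a $\Sigma_1$ linear ordering of
$\Pcal(\omega_1)$ is $\Delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{categorical}]
Both models compute $\omega_1$ correctly.
By the preceding proof, the $H(\omega_2)$ of each is a union of
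$\emptyset$-closed sets whose heights are cofinal in $\omega_2$.
Lemma \ref{linear}, applied in $V$, shows that the two unions are equal.
\end{proof}

\section{The Bounded Proper Forcing Axiom and the core model}\label{K:sec}

Assume throughout this section that there is no inner model with a Woodin
cardinal.
By Jensen and Steel \cite[Theorem 1.1]{JS}, the core model $K$ is a proper
class premouse which satisfies $\ZFC$, is iterable for trees of set length,
and computes the successors of singular cardinals correctly.
By our assumption, $K$ is $1$-small and has no Woodin cardinals.
By Schimmerling and Zeman \cite{SZ}, $K$ satisfies $\square_\sigma$ for all
its infinite cardinals $\sigma$ (see \cite{Translate} for the translation
between the two ways of indexing extenders).

The premice which $\BPFA$ produces from an initial segment of $K$ need not be
initial segments of $K$.
We will therefore compare them with each other and appeal to Lemma
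\ref{invariance}.

Call a premouse $\Mcal$ \emph{suitable} if it is passive and $1$-small and
satisfies $\ZFC^-$, ``there are no Woodin cardinals,'' and ``there is a
cardinal $\sigma$ such that $\sigma^+$ is the largest cardinal and
$\square_\sigma$ holds.''
Let $\vec C^{\Mcal}$ be the least such $\square_\sigma$-sequence in the order
of construction of $\Mcal$.
\emph{Iterable} will mean iterable for normal trees of arbitrary set length.

We begin with some standard facts about suitable premice.
A cofinal branch of an iteration tree is \emph{$\alpha$-good} if the ordinals
of its model are isomorphic to an initial segment of $\alpha$ or have an
initial segment isomorphic to $\alpha$.
Let $\Tcal$ be a normal tree of limit length on a suitable premouse.
By our assumption, $\delta(\Tcal)$ fails to be Woodin in some level of
$L(\Mcal(\Tcal))$.
If $\alpha$ is greater than the height of this level, then $\Tcal$ has at
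most one $\alpha$-good cofinal branch.
This follows from $1$-smallness and the uniqueness of branches with a given
$Q$-structure \cite[\S6]{Outline}.
In particular $\Tcal$ has at most one cofinal well founded branch.

Say that a countable suitable premouse is \emph{$\Pi^1_2$-iterable} (compare
\cite{Projective}) if the following holds for every countable normal tree
$\Tcal$ on it with well founded models.
If $\Tcal$ has a last model, then every normal extension by one ultrapower is
well founded.
If $\Tcal$ has limit length, then it has an $\alpha$-good cofinal branch for
every countable $\alpha$.
Being $\alpha$-good is $\Sigma^1_1$ in the codes, so this is a $\Pi^1_2$
condition.

\begin{lem}\label{iterable}
A suitable premouse $\Mcal$ is iterable if and only if club many of its
countable elementary submodels have $\Pi^1_2$-iterable transitive collapses.
For $\Mcal$ in $H(\omega_2)$, this is a $\Sigma_1$ statement about $\Mcal$ and
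$\omega_1$.
\end{lem}

\begin{proof}
If $\Mcal$ is iterable, then so is every premouse which embeds elementarily
into it.
By the uniqueness of well founded branches, all normal trees with well
founded models on such a premouse follow its strategy.
This gives one direction.

For the converse, suppose that the strategy of choosing the cofinal well
founded branch fails at a tree $\Tcal$ on $\Mcal$.
Take a countable elementary submodel of a large $H(\chi)$ which contains
$\Tcal$ and whose intersection with $\Mcal$ is in the given club.
Let $H$ be its transitive collapse and $\bar\Tcal$ the image of $\Tcal$.
An ill founded ultrapower would reflect to $\bar\Tcal$, so $\bar\Tcal$ has
limit length.
Fix $\alpha$ in $H$ above a level of $L(\Mcal(\bar\Tcal))$ in which
$\delta(\bar\Tcal)$ is not Woodin.
Then $\bar\Tcal$ has exactly one $\alpha$-good cofinal branch $b$.
By $\Pi^1_2$-iterability and uniqueness, $b$ is $\alpha'$-good for all
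countable $\alpha'$, and so it is well founded.
By $\Sigma^1_1$ absoluteness, $b$ is in every generic extension of $H$ in
which $\bar\Tcal$ and $\alpha$ are countable.
Hence $b$ is in $H$, contrary to elementarity.

Finally, for $\Mcal$ in $H(\omega_2)$ the condition can be expressed as
follows.
There are a continuous $\omega_1$-chain of countable elementary submodels
with union $\Mcal$, and a transitive model of $\ZFC^-$ containing $\omega_1$
in which all their collapses are countable and $\Pi^1_2$-iterable.
This is correct by Shoenfield absoluteness.
\end{proof}

By a \emph{mouse} we will mean an iterable suitable premouse in
$H(\omega_2)$.
The coiteration of two mice ends in fewer than $\omega_2$ steps.
One last model is then an initial segment of the other, and the branch
leading to the shorter one does not drop \cite[\S3]{Outline}.
If the last models are equal, neither branch drops, since a model reached
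after a drop is unsound.
Write $\Ncal<^*\Mcal$ if the last model on the side of $\Ncal$ is a proper
initial segment of the last model on the side of $\Mcal$.
Since well founded branches are unique, a coiteration can be recognized
without reference to a strategy.
Thus $<^*$ is a $\Sigma_1$ relation on mice.

The relation $<^*$ is the usual mouse order, and it is well founded.
Indeed, a descending sequence would yield, by the copying construction
\cite[\S4]{Outline}, a stack of normal trees on its first term with
infinitely many drops.
This is impossible, as a premouse with a unique normal iteration strategy is
iterable for stacks \cite{Stacks}.

Along a branch which does not drop, the ultrapowers of a mouse are formed
with functions in the model, because the model satisfies $\ZFC^-$.
The iteration map is therefore fully elementary.
It is also continuous at the largest cardinal, which is regular in each model
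of the branch and is larger than the critical point used there.

\begin{proof}[Proof of Theorem \ref{main}]
Call a mouse $\Mcal$ \emph{useful} if, for some $\vec\nu$, the pair
$(\vec C^{\Mcal},\vec\nu)$ is a frame which codes a ladder system.
In this case let $A(\Mcal)$ be the ladder system which is coded using the
lexicographically least such $\vec\nu$.
By Lemma \ref{iterable}, being useful is $\Sigma_1$ in $\omega_1$.

We claim that there is a useful mouse.
Let $\sigma=\aleph_\omega$ and let $\Mcal$ be the initial segment of $K$ of
height $(\sigma^{++})^K$.
Then $\Mcal$ is suitable and iterable.
Since $(\sigma^+)^K=\sigma^+$, $\vec C^{\Mcal}$ is a
$\square_\sigma$-sequence in $V$.
Apply Theorem \ref{coding} to $\vec C^{\Mcal}$, to any ladder system, and to
$Y=\Mcal$.
In the extension, a frame $(\vec C^{\Mcal},\vec\nu)$ codes this ladder system.
Moreover $\Mcal$ is the union of a continuous $\omega_1$-chain of countable
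elementary submodels from $V$.
Their collapses are $\Pi^1_2$-iterable in $V$ and remain so by Shoenfield
absoluteness.
So the $\Sigma_1$ statement that there is a useful mouse holds in a proper
forcing extension, and the claim follows from $\BPFA$.

Suppose that $\Mcal$ and $\Ncal$ are both $<^*$-minimal among useful mice.
They coiterate without drops to the same premouse $\mathcal Q$.
Let $\pi:\Mcal\to\mathcal Q$ be the iteration map.
It sends $\vec C^{\Mcal}$ to $\vec C^{\mathcal Q}$ and satisfies the
hypotheses of Lemma \ref{invariance}.
Hence $\pi^*$ maps the triples which code a ladder system with
$\vec C^{\Mcal}$ onto those which code a ladder system with
$\vec C^{\mathcal Q}$.
It preserves both the lexicographic order and the set which is coded.
The same is true on the side of $\Ncal$, and so $A(\Mcal)=A(\Ncal)$.
Let $A^*$ be this common value.

A set $A$ is equal to $A^*$ iff there are $\Mcal$ and $\vec\nu$ such that:
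\begin{enumerate}
\item $\Mcal$ is a mouse, $A$ is a ladder system, and
$(\vec C^{\Mcal},\vec\nu)$ is a frame which codes $A$;
\item no frame $(\vec C^{\Mcal},\vec\mu)$ with $\vec\mu$ lexicographically
below $\vec\nu$ codes a ladder system;
\item there is no useful mouse $\Ncal<^*\Mcal$.
\end{enumerate}
In the parameter $\omega_1$, the first clause is $\Sigma_1$ and the others
are $\Pi_1$.
The ordinal $\omega_1$ is itself defined by the conjunction of a $\Sigma_1$
and a $\Pi_1$ formula.
Thus $\{A^*\}$ is $\Sigma_2$-definable over $H(\omega_2)$ without parameters.

By the theorem of \cite{CV} quoted in the introduction, $\Pcal(\omega_1)$ has
a well ordering of length $\omega_2$ which is $\Delta_1$ in $A^*$.
This ordering is $\Sigma_2$ without parameters and, being linear, it is
$\Delta_2$.
Finally, $L(\Pcal(\omega_1))$ includes $H(\omega_2)$, and each of its elements
is definable there from ordinals and a subset of $\omega_1$.
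It therefore satisfies $V=\HOD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projective}]
For each real $z$ with $\omega_1^{L[z]}=\omega_1$, let $x^z_\xi$ be the set of
$n$ such that $u_n$ is an initial segment of the $\xi$th element of
$2^\omega\cap L[z]$.
These sets are almost disjoint.
By $\MA_{\omega_1}$, every subset of $\omega_1$ has the form
$$B(z,w)=\{\xi<\omega_1:w\cap x^z_\xi\text{ is finite}\}$$
for some $w\subseteq\omega$.
Both the set of such $z$ and the relation $\xi\in B(z,w)$ are definable over
$H(\omega_1)$ without parameters.
Quantifiers over $\Pcal(\omega_1)$ can thus be replaced by quantifiers over
pairs $(z,w)$.
Elements of $H(\omega_2)$ are represented by well founded relations on
$\omega_1$.
It follows that every relation on $\Rbb$ which is definable over
$H(\omega_2)$ without parameters is lightface projective.
Now apply Theorem \ref{main}.
\end{proof}

Two questions are not settled by these arguments.
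The first is whether the well ordering of Theorem \ref{main} can be made
$\Sigma_1$ in $\omega_1$, as it is when $0^\#$ does not exist.
That would be close to sharp, since a Woodin cardinal with a measurable
cardinal above it rules out such a well ordering \cite{LSS}.
The second is whether $\BPFA$, together with the absence of any parameter
free well ordering over $H(\omega_2)$, yields inner models with more than one
Woodin cardinal.

\end{document}
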